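\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\A}{\mathcal A}
\renewcommand{\S}{\mathcal S}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[]{Polynomial Euler factors of degree 2 $L$-functions \\ from a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We give a short, self-contained proof of the theorems of Kaczorowski and Perelli which derive the shape of the local factors of a degree 2 $L$-function from the functional equations of its character twists. No information on zeros is needed, and as a result the restriction to large primes disappears.

\section{Introduction}

Let $F(s)=\sum_{n\geq1}a(n)n^{-s}$ belong to the Selberg class $\S$ or to the extended Selberg class $\S^\sharp$; the definitions are in Section 2. Its twist by a Dirichlet character $\chi$ and its local factor at a prime $p$ are
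\[
F^\chi(s)=\sum_{n=1}^\infty\frac{a(n)\chi(n)}{n^s},\qquad F_p(s)=\sum_{k=0}^\infty\frac{a(p^k)}{p^{ks}}.
\]
Conjecturally every $F\in\S$ has a {\it polynomial Euler product}, meaning that $1/F_p(s)$ is a polynomial in $p^{-s}$ for all $p$. Kaczorowski and Perelli \cite{I} obtained results of this kind in degree 2 from hypotheses on the twists. Our purpose is to prove their four theorems by a simpler method.

We keep their terminology. The function $F$ {\it splits at} $p$ if for $\sigma>1$
\[
F(s)=F_p(s)\sum_{p\nmid n}\frac{a(n)}{n^s}\qquad\text{and}\qquad \log F_p(s)=\sum_{k=1}^\infty\frac{b(p^k)}{p^{ks}},
\]
where $b(p^k)\ll p^{\vartheta k}$ for some $\vartheta<1/2$. Suppose that $F$ has degree 2 and integer conductor $q_F$, and for $p\nmid q_F$ let $m_{q_F}(p)$ be the order of $p$ modulo $q_F$. Then $F$ is {\it weakly twist-regular} at $p$ if $F^\chi$ is a degree 2 element of $\S^\sharp$ whenever $\chi$ is primitive modulo $p^f$ with $1\leq f\leq m_{q_F}(p)$. It is {\it twist-regular} at $p$ if, in addition, the twists with $f=1$ have conductor $q_Fp^2$.

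\medskip
{\bf Theorem 1.} {\sl Suppose that $F\in\S^\sharp$ has degree $2$ and $q_F\in\NN$, and that it splits and is weakly twist-regular at a prime $p\nmid q_F$. Then $F_p(s)$ is a rational function of $p^{-s}$ with numerator of degree less than $m_{q_F}(p)$. Thus $1/F_p(s)$ is a polynomial in $p^{-s}$ when $p\equiv1\pmod{q_F}$.}

\medskip
{\bf Theorem 2.} {\sl Suppose that $F\in\S^\sharp$ has degree $2$ and $q_F\in\NN$, and that it splits and is weakly twist-regular at distinct primes $p,\ell\nmid q_F$ with $p\equiv\ell\pmod{q_F}$. Then $1/F_p(s)$ is a polynomial in $p^{-s}$ and $1/F_\ell(s)$ is a polynomial in $\ell^{-s}$.}

\medskip
The third theorem reaches the primes dividing the conductor. It was proved in \cite{I} for prime $q_F$, and in the sequel \cite{II} for square-free $q_F$.

\medskip
{\bf Theorem 3.} {\sl Suppose that $F\in\S$ has degree $2$ and square-free conductor, and is weakly twist-regular at every prime $p\nmid q_F$. Then its Euler product is polynomial.}

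\medskip
The last theorem bounds the degree of the polynomials.

\medskip
{\bf Theorem 4.} {\sl Suppose that $F\in\S$ has degree $2$ and $q_F\in\NN$, and is twist-regular at every prime $p\nmid q_F$. Then for each such prime there are $|\alpha_p|,|\beta_p|\leq1$ with}
\[
F_p(s)=(1-\alpha_pp^{-s})^{-1}(1-\beta_pp^{-s})^{-1}.
\]

\smallskip
These statements are somewhat stronger than those of \cite{I}. There the primes must exceed a constant $B_F$ in Theorems 1 and 2 when $F\notin\S$, and also for the degree bound in Theorem 4.

The proofs in \cite{I} continue $1/F_p(s)$ to the whole plane and bound it as $\sigma\to-\infty$. This requires a transformation formula for linear twists to all orders, with a remainder uniform in the order \cite[Theorem 1.2]{KP15}; a further version of that formula is developed in \cite{II}. Poles arising from zeros of $F$ must then be excluded, by a zero-density estimate or, for large $p$, by a device of Gierszewski \cite{Gie}. Farmer \cite{Far} follows a similar plan for the $\gamma$-factor of a holomorphic modular form, where an exact modular relation is available.

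We never continue the local factor. We attach to a Dirichlet series a set of positive frequencies, its spectrum. Two terms of Stirling's formula show that the spectrum of a degree 2 function stays away from $0$ (Lemma 1), and describe its behaviour under linear twists (Lemma 2). The main observation is that the amplitudes of $W(p^{-s})F(s)$ at the frequencies $1/(q_Fp^k)$ are, up to scaling, the Laurent coefficients of $W(p^{-s})\overline{F}_p(1-s)$ on the critical line. Hence a gap in the spectrum at $0$ forces the power series $W$ to terminate (Lemmas 3 and 4). Beyond standard complex analysis, we use only the second derivative test for exponential integrals and Dirichlet's theorem on primes in progressions.

Several ideas are borrowed. Lemma 5, the use of congruences modulo $q_F$ and the sum over residues in Section 6 come from \cite{I,II}. Lemma 1 is Hecke's argument \cite{Hec} with an error term. Our spectrum is an analogue of the spectrum of the standard twist \cite{KP05}, and Lemma 2 is the counterpart of a formula of Kaczorowski and Perelli for nonlinear twists, see \cite[Lemma 2]{Inv}. In \cite{Inv} they compare such spectra to find the conductors of twists, with polynomial local factors as a hypothesis. The detection of coefficients by a mean value is in the spirit of Soundararajan \cite{Sou}.

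\section{Notation}

We write $s=\sigma+it$, $w=u+iv$, $e(z)=e^{2\pi iz}$ and $\overline f(s)=\overline{f(\overline s)}$, and put $a(x)=0$ for $x\notin\NN$. Powers and logarithms have their principal values, and $0<\ep<1/2$.

A non-zero Dirichlet series $F$, absolutely convergent for $\sigma>1$, lies in $\S^\sharp$ if $(s-1)^mF(s)$ is entire of finite order for some $m$ and
\[
\gamma(s)F(s)=\omega\overline\gamma(1-s)\overline F(1-s),\qquad \gamma(s)=Q^s\prod_{j=1}^r\Gamma(\lambda_js+\mu_j),
\]
with $|\omega|=1$, $Q,\lambda_j>0$ and $\Re\mu_j\geq0$. The elements of the subclass $\S$ moreover split at all primes and satisfy $a(n)\ll n^\ep$ for every $\ep$. Degree 2 means that $\sum_j\lambda_j=1$, and in that case
\[
q_F=(2\pi Q)^2\prod_j\lambda_j^{2\lambda_j},\qquad \theta_F=\sum_j\Im\mu_j .
\]

Let $\A$ be the set of shifts $F(s+i\tau)$, $\tau\in\RR$, of the degree 2 functions in $\S^\sharp$. Such a shift satisfies the same axioms with $\mu_j+i\lambda_j\tau$ in place of $\mu_j$, except that its possible pole moves along the line $\sigma=1$. Its conductor is unchanged and $\theta_F$ increases by $\tau$. Shifting commutes with twisting, preserves splitting, and only rotates the variable $p^{-s}$. So {\it in Sections 4--7 we replace $F(s)$ by $F(s-i\theta_F)$}. Then $\theta_F=0$, and $F$ and the twists in the hypotheses lie in $\A$. We abbreviate $q_F$ to $q$.

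If $F$ splits at $p$ we write $F_p(s)=E_p(p^{-s})$. Since $E_p(X)=\exp\sum_k b(p^k)X^k$, both $E_p$ and $1/E_p$ are holomorphic in a neighbourhood of the disc $|X|\leq p^{-1/2}$.

For any series $G(s)=\sum c(n)n^{-s}$ absolutely convergent for $\sigma>1$, put
\[
G(s,\alpha)=\sum_{n=1}^\infty\frac{c(n)e(-n\alpha)}{n^s}\quad(\alpha\in\RR),\qquad
\widehat G(w)=\frac1w\sum_{n=1}^\infty c(n)e(-n/w)\quad(v>0).
\]
For $\xi>0$ we write
\[
\langle G,\xi\rangle=\lim_{U\to+\infty}\frac1U\int_{iv}^{U+iv}\widehat G(w)e(-\xi w)\,dw
\]
if the limit exists and is the same for all $v>0$. The {\it spectrum} $\Spec G$ is the set of $\xi>0$ for which $\langle G,\xi\rangle$ is undefined or non-zero. We say that $G$ {\it has a gap} if its spectrum misses some interval $(0,\delta)$.

The spectrum of a finite linear combination lies in the union of the spectra of its terms. For $M\in\NN$ the transform of $M^{-s}G(s)$ is $M^{-1}\widehat G(w/M)$, so its spectrum is $M^{-1}\Spec G$. Hence {\it the series with a gap form a module over the Dirichlet polynomials.}

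\section{Lemmas}

{\bf Lemma 1.} {\it Let $F\in\A$ and $\theta=\theta_F$. For $u\geq0$ and $v>0$ we have
\begin{equation}\label{hecke}
\widehat F(w)=c_F\,w^{-2i\theta}\sum_{n=1}^\infty\overline{a(n)}\,n^{-2i\theta}e(nw/q)+L(w)+O\Big(\frac{1+v^{-\ep}}{|w|}\Big),
\end{equation}
where $c_F\neq0$ and $L(w)=w^{i\tau}P(\log w)$ with $\tau\in\RR$ and $P$ a polynomial. Consequently $\Spec F\subset q^{-1}\NN$, and if $\theta=0$ then $\langle F,\xi\rangle=c_F\overline{a(q\xi)}$.}

\medskip
{\it Proof.} Put $z=-iw$, so that $-\pi/2<\arg z\leq0$. By Mellin inversion,
\[
w\widehat F(w)=\sum_{n=1}^\infty a(n)e^{-2\pi n/z}=\frac1{2\pi i}\int_{(2)}\Gamma(s)F(s)\Big(\frac z{2\pi}\Big)^sds .
\]
By the functional equation and the Phragm\'en--Lindel\"of principle, $F$ grows polynomially in vertical strips. We may therefore move the line to $\sigma=-\ep$. The residues contribute $wL(w)+F(0)$, with $L$ of the stated form.

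Write $f\approx g$ if $f/g=C_\pm+C'_\pm s^{-1}+O(|s|^{-2})$ as $t\to\pm\infty$ in vertical strips, with $C_\pm\neq0$. Stirling's formula gives $\Gamma(\lambda s+\mu)\approx(\lambda s/e)^{\lambda s}s^{\mu-1/2}$. Hence, with $A=\sqrt q/(2\pi)$ and $\kappa=\frac12+\sum_j(\mu_j-\frac12)$,
\[
\gamma(s)\approx A^s\Gamma(s)s^\kappa,\qquad \overline\gamma(1-s)\approx A^{-s}\Gamma(1-s)s^{\overline\kappa}.
\]
As $\Im\kappa=\theta$, we get $A^{2s}\Gamma(s)\overline\gamma(1-s)/\gamma(s)\approx\Gamma(1-2i\theta-s)$. Matching the two terms of the expansion for $t\to+\infty$, we find constants $c\neq0$ and $c'$ such that on $\sigma=-\ep$
\[
\omega A^{2s}\Gamma(s)\frac{\overline\gamma(1-s)}{\gamma(s)}=c\,\Gamma(1-2i\theta-s)+c'\,\Gamma(-2i\theta-s)+R(s),
\]
where $R(s)\ll(1+t)^{\ep-3/2}e^{-\pi t/2}$ for $t\geq0$. For $t\leq0$ each of the other three terms is $O(e^{-|t|})$, and so is $R(s)$. Thus $R(s)z^s\ll|w|^{-\ep}(1+|t|)^{\ep-3/2}$ on the whole line.

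Now insert the functional equation, expand $\overline F(1-s)$ and put $x_n=2\pi nz/q$. By Mellin inversion again, the integral over $\sigma=-\ep$ equals
\[
\sum_{n=1}^\infty\frac{\overline{a(n)}}n\Big(c\,x_n^{1-2i\theta}e^{-x_n}+c'x_n^{-2i\theta}e^{-x_n}+O\big((n|w|)^{-\ep}\big)\Big).
\]
Since $e^{-x_n}=e(nw/q)$, the last two terms in the bracket are $O((nv)^{-\ep})$, and \eqref{hecke} follows.

Finally, fix $v$. If $h$ is any function of the same form as $L$ and $\eta\neq0$ is real, integration by parts gives $\int_{iv}^{U+iv}h(w)e(\eta w)\,dw=o(U)$. The series in \eqref{hecke} converges uniformly on the line $\Im w=v$, so the last assertions follow by taking means term by term. \qed

\medskip
{\bf Lemma 2.} {\it Let $F\in\A$ with $\theta_F=0$, and let $N\in\NN$. Then
\[
N^2\Spec F(s,1/N)=q\Spec\overline F(s,-N/q).
\]
In particular, if $q\in\NN$ the left-hand side depends only on $N$ modulo $q$.}

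\medskip
{\it Proof.} Let $G(s)=F(s,1/N)$ and $H(s)=\overline F(s,-N/q)$. Put $w_1=Nw/(w+N)$ and $w_2=q(w+N)/N^2$, so that
\[
\frac1{w_1}=\frac1N+\frac1w,\qquad \frac{w_1}q=\frac Nq-\frac1{w_2},\qquad \frac{w_1}w=\frac q{Nw_2}.
\]
As $u\to+\infty$ with $v$ fixed, we have $w_1\to N$ and $\Im w_1\asymp u^{-2}$. So \eqref{hecke} at the point $w_1$ gives
\[
\widehat G(w)=\frac{w_1}w\widehat F(w_1)=\frac{c_Fq}N\widehat H(w_2)+O(u^{2\ep-1}).
\]
The error tends to $0$, and $w_2$ is an affine function of $w$ with slope $q/N^2$. Hence $\langle G,\xi\rangle=0$ if and only if $\langle H,N^2\xi/q\rangle=0$. \qed

\medskip
{\bf Lemma 3.} {\it Let $F\in\A$ with $\theta_F=0$, and let $D(s)=\sum d(M)M^{-s}$ converge absolutely for some $\sigma<1/2$. Then for every $\xi>0$}
\[
\langle DF,\xi\rangle=c_F\sum_{M=1}^\infty\frac{d(M)}M\,\overline{a(q\xi M)}.
\]

\medskip
{\it Proof.} Fix $\xi$ and $v$; implied constants may depend on them and on $F$ and $\ep$. By absolute convergence, the integral in the definition of $\langle DF,\xi\rangle$ equals $\sum_Md(M)M^{-1}J_M(U)$, where
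\[
J_M(U)=\int_{iv}^{U+iv}\widehat F(w/M)e(-\xi w)\,dw .
\]
Lemma 1 gives $J_M(U)/U\to c_F\overline{a(q\xi M)}$ for each $M$. By dominated convergence, with $\ep$ small, it suffices to prove that
\begin{equation}\label{dom}
J_M(U)\ll UM^{1/2+2\ep}\qquad(M,U\geq1).
\end{equation}

We first show that
\begin{equation}\label{osc}
\int_{iv}^{U+iv}e(-K/w-\xi w)\frac{dw}w\ll U^{3/2+2\ep}K^{-1-\ep}\qquad(K,U\geq1).
\end{equation}
Up to a constant factor the integrand is $\psi(u)e(\phi(u))$, where
\[
\psi(u)=\frac1w\exp\Big(-\frac{2\pi Kv}{u^2+v^2}\Big),\qquad \phi(u)=-\frac{Ku}{u^2+v^2}-\xi u .
\]
The range $u\leq2v$ contributes $O(e^{-K/v})$. On $[V,2V]$ with $V\geq2v$ we have
\[
|\phi''(u)|=\frac{2Ku(u^2-3v^2)}{(u^2+v^2)^3}\gg \frac K{V^3},
\]
while the maximum modulus and the total variation of $\psi$ are $O(V^{-1}e^{-Kv/V^2})$. The second derivative test \cite[Lemma 4.4]{Tit} states that $\int e(\phi(u))\,du\ll\rho^{-1/2}$ over any interval on which $|\phi''|\geq\rho>0$. So, by partial integration, any subinterval of $[V,2V]$ contributes
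\[
\ll(V/K)^{1/2}e^{-Kv/V^2}\ll(V/K)^{1/2}(V^2/K)^{1/2+\ep}=V^{3/2+2\ep}K^{-1-\ep}.
\]
Summing over dyadic $V$ gives \eqref{osc}. Taking $K=nM$, multiplying by $Ma(n)$ and summing over $n$, we obtain
\begin{equation}\label{short}
J_M(U)\ll U^{3/2+2\ep}\qquad(M,U\geq1).
\end{equation}
This proves \eqref{dom} for $U\leq(q+1)M$.

For larger $U$ we use periodicity. Let $g(w)=c_F\,e(-\xi w)\sum_n\overline{a(n)}e(nw/(qM))$. By \eqref{hecke}, for $T\geq M$,
\begin{equation}\label{long}
J_M(T)-J_M(M)=\int_{M+iv}^{T+iv}g(w)\,dw+O(TM^\ep).
\end{equation}
Indeed, on this segment the error term of \eqref{hecke} at $w/M$ is $O(M^\ep)$. Also $L(w/M)$ is $O(T)$ and has derivative $O(1)$, so it contributes $O(T)$ after an integration by parts.

By \eqref{short}, the integral in \eqref{long} is $O(M^{3/2+2\ep})$ whenever $M\leq T\leq M+qM$. Since $g(w+qM)=e(-\xi qM)g(w)$, for $T=U$ it is a sum of $O(U/M)$ pieces obeying the same bound. Now \eqref{dom} follows from \eqref{long}. \qed

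\medskip
{\bf Lemma 4.} {\it Let $F\in\A$ with $\theta_F=0$ split at $p$. Let $W$ be holomorphic in a neighbourhood of $|X|\leq p^{-1/2}$, and put $G(s)=W(p^{-s})F(s)$. Then $\Spec G\subset q^{-1}\ZZ[1/p]$. If $1/(qp^k)\notin\Spec G$ for all integers $k>k_0$, then $W$ is a polynomial of degree at most $k_0$. In particular, $W$ is a polynomial if $G$ has a gap.}

\medskip
{\it Proof.} Lemma 3 applies to $D(s)=W(p^{-s})$ and gives the first assertion. Write $W(X)=\sum h_kX^k$, with $h_k=0$ for $k<0$. On the circle $|X|=p^{-1/2}$ we have the absolutely convergent expansion
\begin{equation}\label{laurent}
W(X)\,\overline E_p\Big(\frac1{pX}\Big)=\sum_{k\in\ZZ}g_kX^k,\qquad g_k=\sum_{j\geq0}h_{k+j}\,\overline{a(p^j)}\,p^{-j},
\end{equation}
and Lemma 3 says that
\begin{equation}\label{coeff}
\langle G,1/(qp^k)\rangle=c_F\,p^{-k}g_k\qquad(k\in\ZZ).
\end{equation}
So the hypothesis means that $g_k=0$ for $k>k_0$. On the same circle, $1/\overline E_p(1/(pX))$ is an absolutely convergent series in non-positive powers of $X$. Multiplying \eqref{laurent} by it, we see that $W$ contains no power $X^k$ with $k>k_0$. \qed

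\medskip
{\bf Lemma 5.} {\it Let $F\in\A$ split at $p$, let $m\geq1$, and put
\[
V_m(X)=\sum_{j=0}^{m-1}a(p^j)X^j+\frac{a(p^{m-1})}{p-1}X^{m-1}.
\]
There are polynomials $C_\chi$ of degree less than $m$ such that
\[
F(s,1/p^m)=F(s)-V_m(p^{-s})\frac{F(s)}{F_p(s)}+\sum_\chi C_\chi(p^{-s})F^\chi(s),
\]
where $\chi$ runs over the primitive characters modulo $p^f$, $1\leq f\leq m$.}

\medskip
{\it Proof.} Since $F$ splits at $p$,
\[
F(s,1/p^m)=\sum_{j\geq0}\frac{a(p^j)}{p^{js}}\sum_{p\nmid n}\frac{a(n)}{n^s}e(-np^{j-m}).
\]
For $j\geq m$ the inner sum is $F/F_p$, so these terms add up to $F-(F/F_p)\sum_{j<m}a(p^j)p^{-js}$. For $j<m$, expand $n\mapsto e(-np^{j-m})$ in characters of $(\ZZ/p^m\ZZ)^*$. The principal character yields $F/F_p$ with coefficient $\mu(p^{m-j})/\varphi(p^{m-j})$, which is $-1/(p-1)$ for $j=m-1$ and $0$ otherwise. Every other character coincides on $\ZZ$ with a primitive character modulo some $p^f$, $1\leq f\leq m$. \qed

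\section{Proof of Theorem 1}

Let $m=m_{q}(p)$. By Lemma 1, $F$ and all the twists in Lemma 5 have a gap. Since $p^m\equiv1\pmod q$ and $F(s,1)=F(s)$, Lemma 2 shows that $F(s,1/p^m)$ has a gap too. By Lemma 5, so does $W(p^{-s})F(s)$, where $W=V_m/E_p$. Hence $W$ is a polynomial by Lemma 4. It is non-zero because $a(1)=1$. Therefore $E_p=V_m/W$, and $\deg V_m<m$. \qed

\section{Proof of Theorem 2}

Let $T_p$ be the union of the sets $(p^2/q_{F^\chi})\NN$ over the non-principal characters $\chi$ modulo $p$, and define $T_\ell$ likewise. Lemma 5 with $m=1$, where $V_1=p/(p-1)$, and Lemma 1 give
\[
p^2\Spec(F/F_p)\subset q^{-1}\NN\cup T_p\cup p^2\Spec F(s,1/p).
\]
By Lemma 2, and then by Lemmas 5, 1 and 4 at the prime $\ell$,
\[
p^2\Spec F(s,1/p)=\ell^2\Spec F(s,1/\ell)\subset q^{-1}\ZZ[1/\ell]\cup T_\ell .
\]
For $k\geq3$ we have $p^{2-k}\notin\ZZ[1/\ell]$. Therefore
\begin{equation}\label{two}
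k\geq3,\quad \frac1{qp^k}\in\Spec(F/F_p)\qquad\Longrightarrow\qquad \frac{p^{2-k}}q\in T_p\cup T_\ell .
\end{equation}
The set $T_p\cup T_\ell$ is bounded away from $0$, so only finitely many $k$ can occur. By Lemma 4, $1/E_p$ is a polynomial. Exchanging $p$ and $\ell$ gives the same for $1/E_\ell$. \qed

\section{Proof of Theorem 3}

By Dirichlet's theorem, Theorem 2 applies to every prime $\ell\nmid q$, so $1/E_\ell$ is a polynomial. It remains to treat the primes dividing $q$.

The function $\overline F$ satisfies the same hypotheses as $F$. Since $1/\overline E_\ell$ is a polynomial, Lemmas 1 and 5 show that $\overline F(s,1/\ell)$ has a gap. By Lemma 2 applied to $\overline F$, so does $F(s,-\ell/q)$. We sum this over one prime $\ell$ from each reduced class modulo $q$. The resulting Ramanujan sum $\sum_\ell e(n\ell/q)$ is a product over $p\mid q$, whose factor is $p-1$ if $p\mid n$ and $-1$ otherwise. Hence
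\[
G(s)=F(s)\prod_{p\mid q}W_p(p^{-s}),\qquad W_p=p-1-\frac p{E_p},
\]
has a gap. If $q$ is prime, Lemma 4 finishes the proof.

In general, let $g_{p,k}$ be the coefficients in \eqref{laurent} for $W=W_p$. For each $p$ they are not all zero, since $W_p(0)=-1$. As $a(n)$ is multiplicative, Lemma 3 gives
\[
\Big\langle G,\ q^{-1}\prod_{p\mid q}p^{-k_p}\Big\rangle=c_F\prod_{p\mid q}p^{-k_p}g_{p,k_p}\qquad(k_p\in\ZZ).
\]
Given $p\mid q$, fix the exponents at the other primes so that their factors are non-zero. The gap then forces $g_{p,k}=0$ for all large $k$. By \eqref{coeff} and Lemma 4, $W_p$ is a polynomial, and hence so is $1/E_p$. \qed

\section{Proof of Theorem 4}

Given $p\nmid q$, choose a prime $\ell\neq p$ with $\ell\equiv p\pmod q$. Twist-regularity gives $T_p\cup T_\ell\subset q^{-1}\NN$, so \eqref{two} shows that $1/(qp^k)\notin\Spec(F/F_p)$ for all $k\geq3$. By Lemma 4, $1/E_p$ is a polynomial of degree at most 2. Its constant term is 1, so it equals $(1-\alpha_pX)(1-\beta_pX)$ for some $\alpha_p,\beta_p$. Since $a(n)\ll n^\ep$ for every $\ep$, the series $E_p(X)$ converges for $|X|<1$. Thus $|\alpha_p|,|\beta_p|\leq1$. \qed

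\end{document}
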